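\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,bm,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{cond}{Condition}[section]
\theoremstyle{definition}
\newtheorem{assumpt}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\vc}{\bm}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\pin}{{}_{(n)}\vc{\pi}}
\newcommand{\Qn}{{}_{(n)}\vc{Q}}
\newcommand{\phiK}{\overline{\phi}{}_K^{(\beta)}}
\newcommand{\phiKN}{\overline{\phi}{}_{K,N}^{(\beta)}}

\title{\bf A short proof of the error bounds for last-column-block-augmented
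truncations\\ of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Masuyama's error bounds for the
last-column-block-augmented truncation of a continuous-time block-structured
Markov chain under the $\vc{f}$-modulated drift condition. Earlier proofs
construct and estimate a solution of the Poisson equation. We need no such
solution. We rescale the stationary distribution so that it agrees with its
approximation at one state, and observe that the positive part of the
difference has finite support. The sign pattern of the generator and the
standard stationary moment inequality then give the bounds. The proof allows
unbounded transition rates, and it yields the sharper constants of Liu, Li and
Masuyama at no extra cost.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $\{Y(t);t\ge0\}$ be an ergodic (irreducible and positive recurrent)
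regular-jump Markov chain on $\bbF=\bigcup_{k\in\bbZ_+}\bbL_k$. Here
$\bbZ_+=\{0,1,\dots\}$, the set $\bbL_k=\{k\}\times\{0,1,\dots,S_k\}$ is
{\it level $k$}, and $S_k=S_1$ for all $k\in\bbN=\{1,2,\dots\}$. We put
$\bbF_n=\bigcup_{k=0}^n\bbL_k$ and denote states by single letters $s,s',z$.

The generator $\vc{Q}=(q(s,s'))$ of the chain is stable and conservative but
may be unbounded. Its block from level $k$ to level $\ell$ is written
$\vc{Q}(k;\ell)$, and the level-$k$ part of a vector $\vc{x}$ is written
$\vc{x}(k)$. The stationary distribution vector $\vc{\pi}>\vc{0}$ satisfies
$\vc{\pi}\vc{Q}=\vc{0}$ and $\vc{\pi}\vc{e}=1$, where $\vc{e}$ is the all-ones
column vector. We write $\vc{1}_{\mathbb{A}}$ for the indicator column vector
of $\mathbb{A}\subseteq\bbF$. Inequalities, the absolute value $|\vc{x}|$ and
the parts $\vc{x}^{\pm}=(|\vc{x}|\pm\vc{x})/2$ are understood element-wise.

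For $n\in\bbN$, the {\it last-column-block-augmented (LC-block-augmented)
truncation} redirects each jump from $\bbF_n$ to a state $(m,j)$ with $m>n$
to the state $(n,j)$. Its generator $\Qn$ therefore has, for $0\le k\le n$,
the blocks
\begin{equation}\label{defn-Qn}
\Qn(k;\ell)=
\begin{cases}
\vc{Q}(k;\ell), & \ell<n,\\
\sum_{m\ge n}\vc{Q}(k;m), & \ell=n,\\
\vc{O}, & \ell>n.
\end{cases}
\end{equation}
Let $\pin$ be a stationary distribution vector of this finite chain on
$\bbF_n$, extended to $\bbF$ by zeros.\footnote{In \cite{Masu17}, $\Qn$ also
has rows for the levels $k>n$. From such a level the truncated chain moves
within the level or into $\bbF_n$, and it eventually does the latter because
$\vc{Q}$ is irreducible. These levels are thus transient and do not affect
$\pin$.} The problem is to bound the error of $\pin$ as an approximation to
$\vc{\pi}$.

Tweedie \cite{Twee98} and Liu \cite{Liu10} obtained such bounds for monotone
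discrete-time chains with geometric and polynomial ergodicity, respectively.
Masuyama \cite{Masu17} dispensed with monotonicity and worked under the
following condition.

\begin{cond}[$\vc{f}$-modulated drift condition]\label{cond-drift}
The inequality
\begin{equation}\label{drift}
\vc{Q}\vc{v}\le-\vc{f}+b\vc{1}_{\bbF_K}
\end{equation}
holds for some $b>0$, $K\in\bbZ_+$ and finite-valued column vectors
$\vc{v}\ge\vc{0}$ and $\vc{f}\ge\vc{e}$.
\end{cond}

The main theorem of that paper \cite[Theorem~2.1]{Masu17} bounds
$|\vc{\pi}-\pin|\,\vc{g}$ for all $\vc{0}\le\vc{g}\le\vc{f}$, provided that
$\vc{\pi}\vc{v}<\infty$. Its proof expresses the error through the deviation
matrix. It then builds a second solution of the Poisson equation from hitting
times, estimates that solution by Dynkin's formula, and matches the two
solutions by theorems of Glynn and Meyn \cite{Glyn96} and Kontoyiannis and
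Meyn \cite{Kont16} (see Lemmas 2.1--2.3, B.1 and B.2 of \cite{Masu17}).

The closest later work is that of Liu, Li and Masuyama
\cite[Theorem~2.1]{LLM18}, who treated other augmented truncations, removed
$\vc{\pi}\vc{v}$ and improved the constant. They too use the hitting-time
solution of the Poisson equation.\footnote{Our description of \cite{LLM18}
relies on the accounts in \cite{Masu19b} and in
\cite[Proposition~2.1]{Masu19a}. The latter restates the bound for
$\vc{f}=\vc{g}=\vc{e}$.} Solutions of this kind have since been bounded on
general state spaces by Masuyama \cite{Masu19b} and by Glynn, Lin and Liu
\cite{GLL25}.

The contribution of this paper is a proof that uses no Poisson equation,
deviation matrix or hitting time. We claim no novelty for the bounds
themselves. The proof works directly with $\vc{x}=\pin-c\vc{\pi}$, where $c$
is chosen so that $\vc{x}$ vanishes at one state. The identity
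\[
|\vc{x}|=2\vc{x}^+-\pin+c\vc{\pi}
\]
splits $|\vc{x}|$ into two finitely supported vectors and a multiple of
$\vc{\pi}$. When a drift inequality is multiplied by $|\vc{x}|$, the first two
terms are handled by elementary algebra and the third has a known sign.

The remainder of the paper has one section and an appendix.
Section~\ref{sec-bounds} proves the error bounds and gives a computable form
of them. Appendix~\ref{appen} proves the standard moment inequality that
supplies the sign just mentioned.

\section{Error Bounds without the Poisson Equation}\label{sec-bounds}

This section proves Masuyama's theorem from two lemmas. The first shrinks the
set $\bbF_K$ in (\ref{drift}) to a single state. The second bounds the error
of any finitely supported probability vector $\vc{\mu}$ in terms of its
residual $\vc{\mu}\vc{Q}$.

\subsection{General case}

We first record the standing hypotheses.

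\begin{assumpt}\label{assumpt}
The generator $\vc{Q}$ is that of an ergodic regular-jump (hence
non-explosive) Markov chain on $\bbF$. For each $n\in\bbN$, $\pin$ is a
probability vector supported on $\bbF_n$ with $\pin\,\Qn=\vc{0}$.
\end{assumpt}

Unlike \cite{Masu17}, we do not require $\pin$ to be unique. Let
$\vc{P}^{(t)}$ be the transition matrix function of $\{Y(t)\}$. For $\beta>0$,
put
\[
\vc{\Phi}^{(\beta)}=(\phi^{(\beta)}(s,s'))
=\int_0^\infty\beta\rme^{-\beta t}\vc{P}^{(t)}\rmd t,
\qquad
\phiK=\sup_{z\in\bbF}\min_{s\in\bbF_K}\phi^{(\beta)}(s,z).
\]
The matrix $\vc{\Phi}^{(\beta)}$ is stochastic, and it is positive by
irreducibility. Conditioning on the first jump gives the backward equation
\begin{equation}\label{backward}
\vc{Q}\vc{\Phi}^{(\beta)}=\beta(\vc{\Phi}^{(\beta)}-\vc{I}).
\end{equation}
We also use the following well-known inequality (see Glynn and Zeevi
\cite{Glyn08}). A proof is included in Appendix~\ref{appen}.

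\begin{prop}\label{prop-moment}
Under Assumption~\ref{assumpt}, let $\vc{w}\ge\vc{0}$ be a finite-valued
column vector such that $\vc{Q}\vc{w}$ is bounded from above. Then
$\vc{\pi}|\vc{Q}\vc{w}|<\infty$ and $\vc{\pi}(\vc{Q}\vc{w})\ge0$.
\end{prop}

With $\vc{w}=\vc{v}$, this gives the familiar consequence
$\vc{\pi}\vc{f}\le b$ of (\ref{drift}), which is also used in \cite{Masu17}.

\begin{lem}\label{lem-drift}
Suppose that Assumption~\ref{assumpt} and Condition~\ref{cond-drift} hold.
Fix $z\in\bbF$ and $\beta>0$, and let
$\delta=\min_{s\in\bbF_K}\phi^{(\beta)}(s,z)>0$. Then there is a column vector
$\vc{w}$ such that
\begin{equation}\label{one-state}
\vc{0}\le\vc{w}\le\vc{v}+\frac{b}{\beta\delta}\vc{e},
\qquad
\vc{Q}\vc{w}\le-\vc{f}+\frac{b}{\delta}\vc{1}_{\{z\}}.
\end{equation}
\end{lem}

\begin{proof}
Let $\vc{\psi}$ be column $z$ of $\vc{\Phi}^{(\beta)}$, so that
$\delta\vc{1}_{\bbF_K}\le\vc{\psi}\le\vc{e}$. Put
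\[
\vc{w}=\vc{v}+\frac{b}{\beta\delta}(\vc{e}-\vc{\psi}).
\]
The bounds on $\vc{w}$ are immediate. By (\ref{drift}), (\ref{backward}) and
$\vc{Q}\vc{e}=\vc{0}$,
\[
\vc{Q}\vc{w}
\le-\vc{f}+b\vc{1}_{\bbF_K}-\frac{b}{\delta}(\vc{\psi}-\vc{1}_{\{z\}})
\le-\vc{f}+\frac{b}{\delta}\vc{1}_{\{z\}}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem-residual}
Suppose that Assumption~\ref{assumpt} and Condition~\ref{cond-drift} hold, and
let $\beta>0$. Every finitely supported probability row vector $\vc{\mu}$
satisfies
\begin{equation}\label{residual}
|\vc{\pi}-\vc{\mu}|\,\vc{g}
\le(\vc{\pi}\vc{g}+1)\,|\vc{\mu}\vc{Q}|
\left(\vc{v}+\frac{b}{\beta\phiK}\vc{e}\right)
\quad\mbox{for all $\vc{0}\le\vc{g}\le\vc{f}$}.
\end{equation}
\end{lem}

\begin{proof}
Fix $z\in\bbF$, take $\vc{w}$ from Lemma~\ref{lem-drift}, and put
\[
c=\mu(z)/\pi(z)\ge0,\qquad
\vc{x}=\vc{\mu}-c\vc{\pi},\qquad
\vc{r}=\vc{\mu}\vc{Q}=\vc{x}\vc{Q}.
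\]
Then $x(z)=0$, and $\vc{x}^+\le\vc{\mu}$ has finite support. We claim that
\begin{equation}\label{kato}
\vc{x}^+\vc{Q}\ge-\vc{r}^-.
\end{equation}
Indeed, the off-diagonal elements of $\vc{Q}$ are nonnegative. If $x(s)\le0$,
then $x^+(s)=0$ and so $(\vc{x}^+\vc{Q})(s)\ge0$. If $x(s)>0$, then
$\vc{x}^+\ge\vc{x}$ with equality at $s$, and so
$(\vc{x}^+\vc{Q})(s)\ge(\vc{x}\vc{Q})(s)=r(s)$.

Now multiply the drift inequality in (\ref{one-state}) by
$|\vc{x}|=2\vc{x}^+-\vc{\mu}+c\vc{\pi}$. The term $\vc{1}_{\{z\}}$ drops out
because $x(z)=0$. Hence, by (\ref{kato}) and Proposition~\ref{prop-moment},
\begin{align}
|\vc{x}|\,\vc{f}
\le-|\vc{x}|(\vc{Q}\vc{w})
&=-2(\vc{x}^+\vc{Q})\vc{w}+(\vc{\mu}\vc{Q})\vc{w}-c\,\vc{\pi}(\vc{Q}\vc{w})
\nonumber\\
&\le2\vc{r}^-\vc{w}+\vc{r}\vc{w}=|\vc{r}|\,\vc{w}.
\label{key}
\end{align}
The two regroupings here involve only finitely many rows of $\vc{Q}$. They are
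legitimate because each row satisfies
$\sum_{s'}|q(s,s')|\,w(s')=(\vc{Q}\vc{w})(s)+2|q(s,s)|\,w(s)<\infty$.

Finally, $\vc{x}\vc{e}=1-c$, so that
$\vc{\mu}-\vc{\pi}=\vc{x}-(\vc{x}\vc{e})\vc{\pi}$. Since
$\vc{g}\le\vc{f}$ and $\vc{e}\le\vc{f}$, (\ref{key}) and (\ref{one-state})
give
\[
|\vc{\pi}-\vc{\mu}|\,\vc{g}
\le|\vc{x}|\,\vc{g}+(|\vc{x}|\,\vc{e})\,\vc{\pi}\vc{g}
\le(\vc{\pi}\vc{g}+1)\,|\vc{x}|\,\vc{f}
\le(\vc{\pi}\vc{g}+1)\,|\vc{r}|
\left(\vc{v}+\frac{b}{\beta\delta}\vc{e}\right).
\]
In the last expression only $\delta$ depends on $z$, and its supremum over $z$
is $\phiK$. This proves (\ref{residual}).
\end{proof}

\begin{rem}
The ingredients have precedents. Lemma~\ref{lem-drift} is an algebraic
counterpart of the hitting-time estimate in the proof of
\cite[Lemma~2.2]{Masu17}, which follows \cite{Glyn96}; the use of
$\delta\vc{1}_{\bbF_K}\le\vc{\psi}$ comes from there. Inequality (\ref{kato})
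is a matrix form of Kato's inequality \cite{Kato72,Aren84}. Normalizing at a
fixed state is classical in the theory of truncations
\cite[Chapters 6 and 7]{Sene81}. What we add is their combination
(\ref{key}), which takes the place of the Poisson equation.
\end{rem}

Taking $\vc{\mu}=\pin$, we obtain the main theorem.

\begin{thm}\label{thm-main}
Suppose that Assumption~\ref{assumpt} and Condition~\ref{cond-drift} hold, and
let $\beta>0$. For a constant $\kappa\ge b/(\beta\phiK)$, define
\begin{equation}\label{defn-E}
E_\kappa(n)=2\sum_{k=0}^n\pin(k)\sum_{m=n+1}^\infty\vc{Q}(k;m)
\left\{\vc{v}(m)+\vc{v}(n)+2\kappa\vc{e}\right\}.
\end{equation}
Then, for every $n\in\bbN$,
\begin{align}
|\vc{\pi}-\pin|\,\vc{g}
&\le\frac{\vc{\pi}\vc{g}+1}{2}E_\kappa(n)
\quad\mbox{for all $\vc{0}\le\vc{g}\le\vc{f}$},
\label{bound-1}\\
\sup_{\vc{e}\le\vc{g}\le\vc{f}}
\frac{|\vc{\pi}-\pin|\,\vc{g}}{\vc{\pi}\vc{g}}
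&\le E_\kappa(n).
\label{bound-2}
\end{align}
\end{thm}

\begin{rem}
Theorem~2.1 of \cite{Masu17} (in the revised version, where the range of the
supremum is corrected) is the case
\[
\vc{\pi}\vc{v}<\infty,\qquad
\kappa=\vc{\pi}\vc{v}+\frac{2b}{\beta\phiK}.
\]
For this $\kappa$, $E_\kappa$ is exactly the error decay function $E$ of that
theorem. The smallest value allowed here, $\kappa=b/(\beta\phiK)$, is the
constant of \cite{LLM18}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\vc{r}=\pin\vc{Q}=\pin\vc{Q}-\pin\,\Qn$. By (\ref{defn-Qn}),
$\vc{r}(\ell)=\vc{0}$ for $\ell<n$, and
\[
\vc{r}(m)=\sum_{k=0}^n\pin(k)\vc{Q}(k;m)\ge\vc{0}\quad(m>n),
\qquad
\vc{r}(n)=-\sum_{m=n+1}^\infty\vc{r}(m).
\]
Thus $|\vc{r}|(\vc{v}+\kappa\vc{e})=E_\kappa(n)/2$, and
Lemma~\ref{lem-residual} gives (\ref{bound-1}). If $\vc{g}\ge\vc{e}$, then
$(\vc{\pi}\vc{g}+1)/2\le\vc{\pi}\vc{g}$, so (\ref{bound-1}) implies
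(\ref{bound-2}).
\end{proof}

\subsection{Computable form}

The constant $\phiK$ is defined through an infinite matrix, but the same proof
works with a finite one. For $N\ge K$, let $\vc{Q}_{\bbF_N}$ be the
restriction of $\vc{Q}$ to $\bbF_N\times\bbF_N$. Following
\cite[Section~2.2]{Masu17}, consider the substochastic matrix
\[
(\phi_N^{(\beta)}(s,s'))
=\int_0^\infty\beta\rme^{-\beta t}\exp\{\vc{Q}_{\bbF_N}t\}\,\rmd t
=(\vc{I}-\vc{Q}_{\bbF_N}/\beta)^{-1},
\]
and put $\phiKN=\max_{z\in\bbF_N}\min_{s\in\bbF_K}\phi_N^{(\beta)}(s,z)$.

\begin{coro}\label{coro}
If $\phiKN>0$, then Lemma~\ref{lem-residual} and Theorem~\ref{thm-main} hold
with $\phiKN$ in place of $\phiK$.
\end{coro}

\begin{proof}
Let $z$ attain the maximum, let $\delta=\phiKN$, and let $\vc{\psi}$ be column
$z$ of the finite matrix, extended by zeros. Then
\[
\delta\vc{1}_{\bbF_K}\le\vc{\psi}\le\vc{e},\qquad
\vc{Q}\vc{\psi}\ge\beta(\vc{\psi}-\vc{1}_{\{z\}}).
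\]
The second relation is an equality on $\bbF_N$; outside $\bbF_N$, its left
side is nonnegative and its right side is zero. The proof of
Lemma~\ref{lem-drift} needs nothing else about $\vc{\psi}$, so
(\ref{one-state}) holds. The remaining proofs apply with this $z$ and $\delta$.
\end{proof}

\begin{rem}
Since $\vc{\pi}\vc{g}\le b$, the choice $\kappa=b/(\beta\phiKN)$ gives bounds
that do not involve $\vc{\pi}$. If $\vc{f}=\gamma\vc{v}$ for some $\gamma>0$,
the larger choice $\kappa=b/\gamma+2b/(\beta\phiKN)$ recovers the bounds of
\cite[Corollary~2.1]{Masu17} for exponentially ergodic chains.
\end{rem}

\appendix
\section{Proof of Proposition~\ref{prop-moment}}\label{appen}

Choose $C\ge0$ such that $\vc{h}:=C\vc{e}-\vc{Q}\vc{w}\ge\vc{0}$. Both
assertions follow once we show that $\vc{\pi}\vc{h}\le C$.

For $\alpha>0$, the vector $\vc{y}=\vc{w}+(C/\alpha)\vc{e}\ge\vc{0}$ satisfies
$\alpha\vc{y}-\vc{Q}\vc{y}=\alpha\vc{w}+\vc{h}\ge\vc{h}$, that is,
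\[
y(s)\ge\frac{h(s)+\sum_{s'\ne s}q(s,s')\,y(s')}{\alpha+|q(s,s)|},
\qquad s\in\bbF.
\]
Let $T_j$ be the $j$th jump time of $\{Y(t)\}$, and let $\EE_s$ denote
expectation given $Y(0)=s$. The last inequality is the case $j=1$ of
\[
y(s)\ge\EE_s\left[\int_0^{T_j}\rme^{-\alpha t}h(Y(t))\,\rmd t
+\rme^{-\alpha T_j}y(Y(T_j))\right],
\]
and the general case follows by induction from the Markov property at $T_j$.
Discard the second term and let $j\to\infty$. Since $T_j\to\infty$ almost
surely, monotone convergence gives
\[
\vc{\Phi}^{(\alpha)}\vc{h}\le\alpha\vc{y}=\alpha\vc{w}+C\vc{e}.
\]
For an ergodic chain, $\vc{P}^{(t)}\to\vc{e}\vc{\pi}$ element-wise as
$t\to\infty$ \cite[Theorem~3.6.2]{Norr97}. Hence
$\vc{\Phi}^{(\alpha)}=\int_0^\infty\rme^{-u}\vc{P}^{(u/\alpha)}\rmd u
\to\vc{e}\vc{\pi}$ element-wise as $\alpha\downarrow0$, and Fatou's lemma
yields $\vc{\pi}\vc{h}\le C$.\qed

\end{document}
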